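# The stringor bundle by reduction of structure group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristel, Ludewig and Waldorf proved that the Stolz–Teichner stringor bundle is the 2-Hilbert bundle associated with a string structure and the stringor representation. We give a short proof. The principal bundle underlying the string structure is a reduction, in the classical sense, of a pullback of the loop-spin structure, so the two have the same associated Hilbert bundle. Compatibility with Connes fusion is then a one-line computation.

## 1. Introduction

The stringor bundle was proposed by Stolz and Teichner [ST]. Its fusion product was constructed by Kristel and Waldorf [KW], and Ludewig simplified the construction [L]. The stringor representation of the string 2-group on the hyperfinite III₁ factor $A$ was constructed in [KLW2]. The following is the main theorem of [KLW].

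**Theorem (Kristel–Ludewig–Waldorf).** *Let $M$ be a spin manifold with a fusive loop-spin structure $\widetilde{L\mathrm{Spin}}(M)$, and let $\mathrm{String}(M)$ be the corresponding string structure. There is a canonical isomorphism of 2-Hilbert bundles*
$$\mathrm{String}(M)\times_{\mathrm{String}(d)}A\;\cong\;\mathscr S\big(\widetilde{L\mathrm{Spin}}(M)\big).$$

**The known proof.** The theorem is quoted in [KLW2] and [W, Theorem 7.4]. The only proof I know is that of [KLW, §3.3]. It writes down a map and checks that it is well defined by a nine-step calculation with the modular conjugation. To compare the two products, it chooses auxiliary lifts of three paths and two loops and pastes six commutative diagrams. These rest on a naturality formula for the fusion of twisted standard bimodules [KLW, §1.2], and on the monoidality of two functors between categories of bundles [KLW, §2.3 and Appendix A].

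**What is new.** We obtain the same isomorphism from two observations.

1. The string structure consists of a principal $H$-bundle $P$, and the loop-spin structure gives a principal $\Gamma$-bundle $E$, where $H\subset\Gamma$. After a change of coordinates, $P$ is a subbundle of a pullback $\rho^*E$. The isomorphism is the tautological map $P\times_H L^2A\to\rho^*E\times_\Gamma L^2A$, so it is automatically well defined, continuous and unitary.

2. Every vector in the Connes fusions that occur can be written $v*f$, with $v$ a vector of the first factor and $f$ a frame of the second. This expression is unchanged when $f$ is twisted by an automorphism of $A$. In these terms both products are given by the same rule: multiply the frames.

The naturality formula, both monoidality results, the auxiliary lifts and the diagram chase all drop out of the argument.

Sections 2 and 3 give the definitions, and Section 4 is the proof. Section 5 shows that the two sides of the theorem exist, so that only definitions are taken from [KLW]. Section 6 matches our notation with theirs.

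The one-sided model of Connes fusion used below is standard [BDH, §3]. The first observation is in the spirit of the known correspondences between principal 2-bundles and bundle gerbes [NW, AKR], especially the version of Garmendia and Paycha [GP, §2] for principal bundles over a Čech groupoid.

## 2. Connes fusion with a frame

We recall the standard form $L^2B$ of a von Neumann algebra $B$ [H]. It is a $B$-$B$-bimodule whose two actions are each other's commutants. Right multiplication by $b$ is $R_b=Jb^*J$, where $J$ is the modular conjugation. An isomorphism $\theta$ of von Neumann algebras functorially induces a unitary $L^2\theta$, which commutes with $J$ and intertwines both actions along $\theta$.

Let $V$ be a right and $W$ a left $B$-module. Their Connes fusion $V\boxtimes W$ is the completion of $V\otimes_B\operatorname{Hom}_B(L^2B,W)$ for the inner product
$$\langle v\otimes f,\,v'\otimes f'\rangle=\langle v,v'b\rangle,\qquad\text{where } f^*f'=R_b$$
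(see [BDH, §3]). In this model the structure maps are as follows.

- The unitor $\chi:V\boxtimes L^2B\to V$ is $v\otimes1\mapsto v$.
- The associator is $(v\otimes f')\otimes f\mapsto v\otimes(f'(\cdot)\otimes f)$.
- If unitaries $S:V\to V'$ and $T:W\to W'$ intertwine along $\theta:B\to B'$, then $(S\boxtimes T)(v\otimes f)=Sv\otimes Tf(L^2\theta)^*$.

A *frame* of $W$ along an isomorphism $\alpha:A\to B$ is a unitary $f:L^2A\to W$ with $f(a\xi)=\alpha(a)f(\xi)$. For $v\in V$ put
$$v*f:=v\otimes f(L^2\alpha)^*\in V\boxtimes W .$$
Then:

- **(F1)** $v\mapsto v*f$ is a unitary $V\to V\boxtimes W$.
- **(F2)** $v*(f\,L^2\theta)=v*f$ for $\theta\in\operatorname{Aut}(A)$.
- **(F3)** $v*(fR_w)=(v\,\alpha(w))*f$ for unitary $w\in A$.
- **(F4)** $(S\boxtimes T)(v*f)=Sv*Tf$.
- **(F5)** The associator sends $(v*f')*f$ to $v*(f'(\cdot)*f)$.

For (F1), note that $f(L^2\alpha)^*$ is a $B$-linear unitary, so every element of $\operatorname{Hom}_B(L^2B,W)$ has the form $f(L^2\alpha)^*R_b$. For (F2), the frame $fL^2\theta$ is along $\alpha\theta$, so $L^2\theta$ cancels. For (F3), use $R_w(L^2\alpha)^*=(L^2\alpha)^*R_{\alpha(w)}$. The last two properties restate the structure maps.

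## 3. The objects in the theorem

### 2-Hilbert bundles

For a map $Y\to M$, write $Y^{[k]}$ for the $k$-fold fibre product over $M$. A *2-Hilbert bundle* $(Y,\mathcal B,\mathcal M,m)$ over $M$ consists of:

- a map $Y\to M$ with local sections;
- a von Neumann algebra bundle $\mathcal B$ over $Y$;
- an invertible bundle of $\mathcal B_{y_2}$-$\mathcal B_{y_1}$-bimodules $\mathcal M_{y_1y_2}$ over $Y^{[2]}$;
- a continuous, associative, unitary bimodule map $m:\mathcal M_{y_2y_3}\boxtimes\mathcal M_{y_1y_2}\to\mathcal M_{y_1y_3}$ over $Y^{[3]}$.

The fibrewise fusion is topologized by fusing local bimodule trivializations that induce the same trivialization of the middle algebra bundle [L, Appendix B].

As in [KLW, §2.2], the isomorphism in the theorem is to be a *refinement* $(Y,\mathcal B,\mathcal M,m)\to(Z,\mathcal A,\mathcal S,\Upsilon)$. This consists of a map $\rho:Y\to Z$ over $M$, an isomorphism $\varphi:\mathcal B\to\rho^*\mathcal A$, and a unitary bundle isomorphism $u:\mathcal M\to\rho^*\mathcal S$ that intertwines both actions along $\varphi$ and satisfies
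$$u\,m=\Upsilon\,(u\boxtimes u).$$
We write $\rho^*$ also for pullback along $Y^{[2]}\to Z^{[2]}$.

### The given data

We assume that $M$ is connected, and otherwise treat each component separately. Fix $x\in M$ and $\tilde x\in\mathrm{Spin}(M)_x$. Paths are smooth maps on $[0,\pi]$ that are flat at the endpoints. The loop $\beta_1\cup\beta_2$ runs along $\beta_1$ and back along $\beta_2$. Consider the based path spaces
$$Z=P_xM,\qquad Y=P_{\tilde x}\mathrm{Spin}(M),\qquad G=P_e\mathrm{Spin}(d),$$
and the projection $\rho:Y\to Z$.

- Let $\Gamma$ be the group of those $X$ in the basic central extension $\widetilde{L\mathrm{Spin}}(d)$ that lie over a loop $g_1\cup g_2$ with $g_1,g_2\in G$. Put $r(X)=g_1$ and $l(X)=g_2$.
- Let $E$ be the space of those $\Phi\in\widetilde{L\mathrm{Spin}}(M)$ that lie over a loop $y_1\cup y_2$ with $y_1,y_2\in Y$. Put $r(\Phi)=y_1$ and $l(\Phi)=y_2$.

The letters record which path will act on the left and which on the right. We have $l(\Phi X)=l(\Phi)l(X)$, and likewise for $r$.

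The map $\rho$ is a principal $G$-bundle, and $(\rho r,\rho l):E\to Z^{[2]}$ is a principal $\Gamma$-bundle. Indeed, their fibres are single orbits of $G$ and $\Gamma$ in the principal bundles $P\mathrm{Spin}(M)$ and $\widetilde{L\mathrm{Spin}}(M)$, so it suffices to find local sections. Horizontal lifting gives a section of $Y$. For $E$, lift both paths, make their endpoints agree using a local section of $\mathrm{ev}_\pi:G\to\mathrm{Spin}(d)$, and lift the resulting loop through the circle bundle $\widetilde{L\mathrm{Spin}}(M)\to L\mathrm{Spin}(M)$.

The *string 2-group* is $\Gamma\rightrightarrows G$, with source $l$ and target $r$. Its identity map is a continuous homomorphism $G\to\Gamma$ that splits both $l$ and $r$. We use it to regard $G$ as a subgroup of $\Gamma$. Put $H=\ker l$.

The *fusion product* of the loop-spin structure gives a continuous associative product $\Phi'\circ\Phi$ on $E$. It is defined on *composable* pairs, those with $r(\Phi')=l(\Phi)$. By definition it satisfies $l(\Phi'\circ\Phi)=l(\Phi')$, $r(\Phi'\circ\Phi)=r(\Phi)$, and
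$$(\Phi'X')\circ(\Phi X)=(\Phi'\circ\Phi)\,X'g^{-1}X\qquad\text{if } r(X')=l(X)=g. \tag{1}$$
In particular,
$$(\Phi'g)\circ(\Phi g)=(\Phi'\circ\Phi)\,g\qquad(g\in G). \tag{2}$$

A *unitary representation* of the 2-group on $A$ is a pair of continuous homomorphisms $\omega:G\to\operatorname{Aut}(A)$ and $\Omega:\Gamma\to\mathrm U(L^2A)$ with
$$\Omega_X(a\xi b)=\omega_{r(X)}(a)\,\Omega_X(\xi)\,\omega_{l(X)}(b),\qquad \Omega_g=L^2\omega_g\quad(g\in G).$$
The stringor representation is such a pair, and we use nothing else about it. For $h\in H$, the operator $\Omega_h$ commutes with the right action, so it is a unitary element of $A$. Therefore the representation $U_X=J\Omega_XJ$ satisfies
$$U_X(a\xi b)=\omega_{l(X)}(a)\,U_X(\xi)\,\omega_{r(X)}(b),\qquad U_g=L^2\omega_g,\qquad U_h\xi=\xi\,\Omega_h^* . \tag{3}$$

### The stringor bundle

The stringor bundle is $(Z,\mathcal A,\mathcal S,\Upsilon)$, where
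$$\mathcal A=Y\times_GA,\qquad\mathcal S=E\times_\Gamma L^2A,$$
with $[yg,a]=[y,\omega_g(a)]$ and $[\Phi X,\xi]=[\Phi,U_X\xi]$. The bimodule structure, which is well defined by (3), is
$$[l(\Phi),a]\cdot[\Phi,\xi]\cdot[r(\Phi),b]=[\Phi,a\xi b]. \tag{4}$$
Each $\Phi\in E$ thus gives a frame $\widehat\Phi:\xi\mapsto[\Phi,\xi]$ along $a\mapsto[l(\Phi),a]$. We write $v*\Phi$ for $v*\widehat\Phi$. Since $\widehat{\Phi X}=\widehat\Phi\, U_X$, property (F2) gives
$$v*(\Phi g)=v*\Phi\qquad(g\in G). \tag{5}$$
The product is determined by
$$\Upsilon\big([\Phi',\xi]*\Phi\big)=[\Phi'\circ\Phi,\xi]\qquad\text{for composable }\Phi',\Phi. \tag{6}$$

### The associated 2-Hilbert bundle

The string structure $\mathrm{String}(M)$ is the bundle gerbe given by $Y\to M$ and the following principal $H$-bundle $P=E\times G$ over $Y^{[2]}$. The point $p=(\Phi,g)$ lies over $(r(\Phi),\,l(\Phi)g^{-1})$, and $g$ is called its *anchor*. The $H$-action and the product $P_{y_2y_3}\times P_{y_1y_2}\to P_{y_1y_3}$ are
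$$(\Phi,g)\,h=\big(\Phi g^{-1}h\,r(h)^{-1}g,\ r(h)^{-1}g\big),\qquad(\Phi',g')(\Phi,g)=\big((\Phi'g)\circ\Phi,\ g'g\big). \tag{7}$$

The associated 2-Hilbert bundle is $(Y,Y\times A,\mathcal M,m)$. Here $\mathcal M$ is the quotient of $P\times L^2A$ by $(p,\xi)\sim(ph,\xi\,\Omega_h)$. By (3), this is the ordinary associated bundle
$$\mathcal M=P\times_HL^2A$$
for the restriction of $U$ to $H$. Its bimodule structure and product are determined by
$$a\cdot[p,\xi]\cdot b=[p,\,a\xi\,\omega_g(b)],\qquad m\big([p',\xi]*p\big)=[p'p,\xi]. \tag{8}$$
Here $g$ is the anchor of $p$, and $v*p$ refers to the frame $\widehat p:\xi\mapsto[p,\xi]$ along $\mathrm{id}_A$.

## 4. Proof of the theorem

**Step 1: $P$ is a reduction of $\rho^*E$.** Define
$$\iota:P\to E,\qquad\iota(\Phi,g)=\Phi g^{-1}.$$
Let $p\in P_{y_1y_2}$ and $p'\in P_{y_2y_3}$ have anchors $g$ and $g'$. Then
$$l(\iota p)=y_2,\qquad r(\iota p)=y_1g^{-1},\qquad\iota(ph)=\iota(p)\,h,\qquad\iota(p'p)=\iota(p')\circ\big(\iota(p)\,g'^{-1}\big). \tag{9}$$
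The first three identities are read off from the definition of $P$. For the fourth, multiply $(\Phi'g)\circ\Phi$ by $(g'g)^{-1}$ and use (2).

Hence $\iota$ identifies $P$, equivariantly for $H$, with
$$\{(y_1,y_2,\Psi)\in\rho^*E:\ l(\Psi)=y_2\}.$$
The continuous inverse sends such a triple to $(\Psi g,g)$, where $g$ is determined by $r(\Psi)g=y_1$. This set is a principal $H$-subbundle of $\rho^*E$. Indeed, any local section of $\rho^*E$ is moved into it by a unique continuous $G$-valued function, and $l(\Psi X)=l(\Psi)$ exactly when $X\in H$.

**Step 2: the isomorphism.** Reducing the structure group does not change associated bundles. So
$$u:P\times_HL^2A\to\rho^*E\times_\Gamma L^2A,\qquad u[p,\xi]=[\iota p,\xi],$$
is a unitary isomorphism of Hilbert bundles $\mathcal M\to\rho^*\mathcal S$. Likewise $\varphi(y,a)=[y,a]$ is an isomorphism $Y\times A\to\rho^*\mathcal A$. By (9) we have $[y_2,a]=[l(\iota p),a]$ and $[y_1,b]=[r(\iota p),\omega_g(b)]$. So (4) gives
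$$[y_2,a]\cdot u[p,\xi]\cdot[y_1,b]=u[p,\,a\xi\,\omega_g(b)].$$
Thus $u$ intertwines both actions along $\varphi$.

**Step 3: the products.** The map $u$ carries the frame $\widehat p$ to the frame $\widehat{\iota p}$. Using (F4), then (5), then (6) and (9), we get
$$\Upsilon(u\boxtimes u)\big([p',\xi]*p\big)=\Upsilon\big([\iota p',\xi]*\iota p\big)=\Upsilon\big([\iota p',\xi]*(\iota(p)g'^{-1})\big)=u[p'p,\xi].$$
By (8) and (F1), this says that $\Upsilon(u\boxtimes u)=u\,m$. Hence $(\rho,\varphi,u)$ is a refinement.

No choices were made beyond the base points that enter the definitions of the two sides. Moreover, $\iota$ commutes with isomorphisms of fusive loop-spin structures, and therefore so does $u$. So the isomorphism is canonical. ∎

## 5. Existence of the two sides

Section 4 used only the defining formulas. We now check that these formulas do define 2-Hilbert bundles. One calculation serves for both sides.

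**Lemma.** *There is a unique $\Upsilon$ satisfying (6). It is a continuous, associative, unitary bimodule map.*

*Proof.* Composable pairs exist over each point of $Z^{[3]}$: take any $\Phi'$ and $\Phi$, and translate $\Phi$ by an element of $G$. The same argument gives composable local sections.

Fix one composable pair and define $\Upsilon$ on that fibre by (6). By (F1), this determines a unitary. Every other composable pair over the same point has the form $(\Phi'X,\Phi gh)$ with $X\in\Gamma$, $g=r(X)$ and $h\in H$. We have
$$[\Phi'X,\xi]*(\Phi gh)=[\Phi'X,U_h\xi]*(\Phi g)=[\Phi',U_{Xh}\xi]*\Phi .$$
The first equality follows from (F3), (3) and (4), because $l(\Phi g)=r(\Phi'X)$. The second follows from (5). So $\Upsilon$ sends this vector to $[(\Phi'\circ\Phi)Xh,\xi]$, which equals $[(\Phi'X)\circ(\Phi gh),\xi]$ by (1). Hence (6) holds for every composable pair.

By (F4), applied to the vectors $\xi\otimes1$, formula (6) is equivalent to
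$$\Upsilon\,\big(\widehat{\Phi'}\boxtimes\widehat\Phi\big)=\widehat{\Phi'\circ\Phi}\;\chi\qquad\text{on }L^2A\boxtimes L^2A. \tag{10}$$
So in the bimodule trivializations given by composable local sections, $\Upsilon$ is the constant bimodule map $\chi$. It is therefore a continuous bimodule map.

For associativity, take a composable triple $\Phi'',\Phi',\Phi$. By (F1), every vector of the triple fusion has the form $([\Phi'',\xi]*\Phi')*\Phi$. By (F4) and (F5), the maps $\Upsilon\boxtimes1$ and $1\boxtimes\Upsilon$ send it to
$$[\Phi''\circ\Phi',\xi]*\Phi\qquad\text{and}\qquad[\Phi'',\xi]*(\Phi'\circ\Phi),$$
respectively. Then $\Upsilon$ sends both to $[\Phi''\circ\Phi'\circ\Phi,\xi]$. ∎

The bundle $\mathcal S$ is locally the identity bimodule $L^2A$, so it is invertible. Thus the stringor bundle is a 2-Hilbert bundle.

For the other side, Step 1 shows that $P$ is a principal $H$-bundle. Steps 2 and 3 show that the actions and product of $\rho^*\mathcal S$, transported along $u$, satisfy (8). So the structure in (8) exists and inherits all the axioms.

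The bundle gerbe axioms for $P$ also follow. The product (7) is associative by (2) and the associativity of $\circ$. By (9) and (1), it satisfies
$$(p'h)\,p=(p'p)\,h=p'\,(p\cdot g'^{-1}hg'),$$
so it descends to a morphism on the tensor product of [KLW, Appendix A].

## 6. Dictionary with [KLW]

Our $l$, $r$, $H$, $U$, $\mathcal M$ and $\Phi'\circ\Phi$ are their $s$, $t$, $\mathrm{String}(d)_s$, $\Omega'$, $\mathcal Mod_{\mathcal R}(P)$ and $\lambda(\Phi'\otimes\Phi)$. The inclusion $G\subset\Gamma$ is their fusion factorization $i$. Formulas (1) and (7) are the definitions of [KLW, §3.1].

They define $\mathcal A$ and $\mathcal S$ from $P\mathrm{Spin}(M)$ and $\widetilde{L\mathrm{Spin}}(M)$ and then restrict to based paths. Over based paths, $Y$ and $E$ are principal subbundles of these, so the associated bundles are the same.

They specify the two products in local trivializations, which are the inverses of our frames. Their rule for $\Upsilon$ in §3.2 is exactly (10). Their rule for $m$ in §2.3 is
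$$m\,\big(\widehat{p'}\boxtimes\widehat p\big)=\widehat{p'p}\;\chi_{\omega_{g'},\omega_g}\qquad\text{on }L^2A_{\omega_{g'}}\boxtimes L^2A_{\omega_g},$$
where a subscript twists the right action. (They first extend $P$ to a $\mathrm U(A)$-bundle. This replaces each $p$ by $[p,1]$ and leaves the rule unchanged.) As a map of Hilbert spaces, $\chi_{\theta',\theta}$ is the unitor $\xi\otimes1\mapsto\xi$ of the right module $L^2A_{\theta'}$. Indeed, their defining property (i) in §1.2 says so for $\theta=\mathrm{id}$, and their defining property (ii), for identity operators, says that the map does not depend on $\theta$. Evaluating their rule on $\xi\otimes1$ therefore gives (8).

Finally,
$$u[(\Phi,g),\xi]=[\Phi g^{-1},\xi]=[\Phi,(L^2\omega_g)^*\xi],$$
which is the formula of [KLW, §3.3]. So the isomorphism of Section 4 is the canonical isomorphism of their theorem.

**Remark.** Sections 4 and 5 use nothing specific to loops, spin groups or type III factors. They apply to any topological strict 2-group $\Gamma\rightrightarrows G$, any unitary representation of it, and any principal bundles $Y\to Z$ and $E\to Z^{[2]}$ with maps $l,r$ and a product $\circ$ as in Section 3.
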